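\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MR}{\mathcal{R}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
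\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Viscoelastic waves in heterogeneous media]{Micro-local analysis of the fractional Zener and related wave equations in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the analytic, Gevrey and smooth wave front sets of solutions of the fractional Zener wave equation with variable coefficients, in every dimension and for distributional Cauchy data. The stationary singularities are exactly those of the data. Moving $G^\sigma$-singularities are absent if $\sigma\ge1/(1-\alpha)$, and are emitted by every singularity of the data otherwise. For bounded completely monotone relaxation laws we give a necessary and sufficient condition for the light cone to be singular. It applies to all distributed-order models with finite speed.
\end{abstract}

\maketitle

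\section{Introduction}

This paper is about the singularities of solutions of the equation
\begin{equation}\label{eq:wave}
\varrho(x)\,\partial_t^2u(x,t)=\Div_x\Bigl(\ML^{-1}_{s\to t}\bigl(m(x,s)\bigr)\ast_t\nabla_xu(x,t)\Bigr),\qquad x\in\R^n,\quad t>0,
\end{equation}
which governs waves in a viscoelastic medium with density $\varrho$ and complex modulus $m$. The principal example is the fractional Zener model
\begin{equation}\label{eq:Zener}
m(x,s)=E(x)\,\frac{1+\tau_1(x)s^{\alpha}}{1+\tau_0(x)s^{\alpha}},\qquad 0<\tau_0<\tau_1,\quad 0<\alpha<1 .
\end{equation}

For $n=1$ and constant coefficients, the Cauchy problem for this model was solved in \cite{KOZ}, and a non-characteristic regularity theorem was proved in \cite{HOZ}. Broucke and Oparnica \cite{BO22} then computed the wave front sets of the fundamental solution. There is a stationary singularity along $x=0$, and the boundary of the light cone is singular for the Gevrey class $G^\sigma$ exactly when $\sigma<1/(1-\alpha)$. Their proof is a saddle point analysis of an explicit inverse Laplace transform. In \cite{BO23}, in the same setting, they proved Gevrey regularity on the cone for a large subclass of the distributed-order models. Stationary singularities, and the $C^\infty$-smoothing of fronts by singular kernels, were known earlier for homogeneous media; see \cite{HR,Pruss,DG,Hanyga}. In particular, the link between smoothing and the growth of the attenuation goes back to these works.

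For heterogeneous media, well-posedness of the fractional Zener system is proved in \cite{OS}. Covi, de Hoop and Salo \cite{CHS} prove propagation of the semiclassical $C^\infty$-wave front set at non-zero time frequencies when the memory kernel is smooth. Grebnev and Stefanov \cite{GS} construct geometric optics solutions for weakly singular kernels, on the scale of the attenuation length. We know of no earlier determination of Gevrey wave front sets for \eqref{eq:wave} with variable coefficients.

We extend the main theorem of \cite{BO22} to all dimensions, to variable coefficients, to distributional data and to general relaxation laws. For the model \eqref{eq:Zener} with coefficients in $G^\sigma$, Theorem \ref{th:Zener} shows that the stationary part of the $G^\sigma$-wave front set of a solution coincides, at every positive time, with the wave front set of the data. If $\sigma\ge1/(1-\alpha)$ there is nothing else. If $\sigma<1/(1-\alpha)$, every singularity of the data also emits a singular ray, which persists for all time, through caustics as well. Theorem \ref{th:S} gives the complete wave front set of the fundamental solution for general laws whose attenuation $y\Im m(x,\I y)$ has the same order of growth $A_0(y)$ at all points. For $\sigma<\infty$, the light cone is $G^\sigma$-singular if and only if
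\[
\liminf_{y\to\infty}y^{-1/\sigma}A_0(y)=0.
\]
No asymptotic expansion of $m$ is required. Both results follow from a local statement, Theorem \ref{th:local}, which also applies when the order $\alpha$ depends on $x$.

The proofs use exponentially weighted estimates for the FBI transform. This method is due to Sj\"ostrand \cite{Sj} and Martinez \cite{Ma}; see \cite{Jung,GJ} for Gevrey versions. We prove the form that we need. That terms of lower order do not affect the propagation of $G^\sigma$-singularities for $\sigma$ close to $1$ is known for analytic pseudodifferential operators \cite{RZ}. The operator in \eqref{eq:wave} is not pseudolocal and is not invariant under time reversal, and the main difficulty is to show that singularities are really created by the data. We do this by applying Cauchy's theorem to a truncated Laplace transform of the solution.

We treat only the scalar equation in the whole space, with finite speed. At a point where both Cauchy data are singular we show that at least one of the two rays is singular, but we do not determine which. Already for the classical wave equation this cannot be read off from the wave front sets of the data.

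After the preliminaries below, Section \ref{sec:Cauchy} sets up the Cauchy problem. The main theorems are stated and proved in Section \ref{sec:MLA}, except for the weighted estimate, whose proof is in Appendix \ref{app}. Section \ref{sec:models} treats variable-order and distributed-order models.

\subsection{Preliminaries}

\subsubsection{Notations}
We write $f\lesssim g$ for $f=O(g)$, and $f\simeq g$ if also $g\lesssim f$. The letters $C,c,N$ denote positive constants that may change from line to line. We put $D=-\I\partial$ and $H^{-\infty}=\bigcup_kH^{-k}(\R^n)$. Points of phase space $\R^{2d}$ are written $X=(z,\zeta)$, and $H_q\phi=\partial_\zeta q\cdot\partial_z\phi-\partial_zq\cdot\partial_\zeta\phi$. In space-time we write $(x,t;\xi,\eta)$. If $\e^{-t}u\in\MS'(\R^{n+1})$, then $\tilde u(x,1+\I y)$ is the Fourier transform of $\e^{-t}u$ in $t$. For $u$ supported in $t\ge0$ this is the Laplace transform.

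\subsubsection{Gevrey classes}
For $1\le\sigma<\infty$, the class $G^\sigma$ is defined by the bounds $|\partial^\beta f|\le C^{1+|\beta|}(\beta!)^\sigma$ on compact sets. A family is \emph{bounded in} $G^\sigma$ if on each compact set one constant $C$ serves for all its members. We put $G^\infty=C^\infty$. The $G^\sigma$-wave front set \cite[Sections 8.1, 8.4]{Ho} is denoted by $\WF_\sigma$. The index $\sigma\in[1,\infty]$ is fixed throughout.

\subsubsection{The FBI transform}
For $u\in\MS'(\R^d)$ and $0<h\le1$, let
\[
Tu(X)=\langle u,\Psi_X\rangle,\qquad \Psi_X(z')=\exp\Bigl(\frac{\I(z-z')\cdot\zeta}{h}-\frac{|z-z'|^2}{2h}\Bigr).
\]
A family $u$, depending on $h$ and possibly on other parameters, is \emph{tempered} if $h^Nu$ is bounded in $\MS'$ for some $N$. Then $Tu$ and $\nabla Tu$ are $O(h^{-N}(1+|X|)^N)$ for some $N$.

Let $\MH\subseteq(0,1]$ with $\inf\MH=0$. A quantity is \emph{negligible} on $\MH$ if, as $h\to0$ in $\MH$, it is $O(\exp(-ch^{-1/\sigma}))$ for some $c>0$ (case $\sigma<\infty$), or $O(h^N)$ for every $N$ (case $\sigma=\infty$). We let $\WF^\MH_\sigma(u)$ be the set of points near which $Tu$ is not uniformly negligible on $\MH$. It is closed and increases with $\MH$. By the bound on $\nabla Tu$, if the $L^2$-norm of $Tu$ on an open set is negligible, then $Tu$ is uniformly negligible on compact subsets.

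We use the standard fact that, for $u\in\MS'$ independent of $h$,
\[
\WF_\sigma(u)=\WF_\sigma^{(0,1]}(u)\cap\{\zeta\ne0\}.
\]
See \cite[Theorem 9.6.3]{Ho} for $\sigma=1$, \cite{Christ} and \cite[Section 2.1]{GJ} for $1<\sigma<\infty$, and \cite[Chapter 3]{Ma} for $\sigma=\infty$.

\subsubsection{Weights}
A \emph{weight} is a non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ such that $\omega(y)/y$ is non-increasing and $\omega(y)/\log y\to\infty$. If $\sigma<\infty$ we always take $\omega(y)=y^{1/\sigma}$. If $\sigma=\infty$ we take a sufficiently small weight, which is possible for the following reason. If $f(y)/\log y\to\infty$ and $f\ge1$ on $[R,\infty)$, then
\[
\omega(y)=\inf_{y'\ge R}f(y')\max(1,y/y')
\]
is a weight with $\omega\le f$ on $[R,\infty)$. (To check the growth, separate $y'\ge\sqrt y$ from $y'\le\sqrt y$.) So for every $\sigma$, any finitely many negligible quantities are $O(\e^{-c\omega(1/h)})$. Conversely, $h^{-N}\e^{-c\omega(1/h)}$ is negligible. We set
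\[
\lambda=\eps\,\omega(1/h),\qquad\text{so that}\quad \lambda h\le\eps\,\omega(1),\quad \lambda/\log(1/h)\to\infty .
\]
In each proof the choices are made in this order: first all sets and auxiliary functions, then $\omega$, then a small $\eps>0$. Finally $h$ is taken small.

\section{The Cauchy problem and the fundamental solution}\label{sec:Cauchy}

Let $\Sigma=\{s:|s|\ge1/2,\ |\arg s|\le3\pi/4\}$. We assume throughout:
\begin{enumerate}[label=(M\arabic*)]
\item For each $x$ there is a finite positive measure $\nu_x$ on $[0,\infty)$ with
\[
m(x,s)=\int\frac{s}{s+\theta}\dif\nu_x(\theta),\qquad s\in\C\setminus(-\infty,0].
\]
\item The functions $\varrho$ and $m(\cdot,1)$ have a positive lower bound. For each $\beta$, the derivatives $\partial^\beta\varrho$ and $\partial_x^\beta m$ are bounded on $\R^n$ and $\R^n\times\Sigma$ respectively.
\item The functions $\varrho$ and $m(\cdot,s)$, $s\in\Sigma$, form a bounded family in $G^\sigma(\R^n)$.
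\end{enumerate}
Condition (M1) says that the relaxation function $\int\e^{-\theta t}\dif\nu_x(\theta)$ is bounded and completely monotone. By \cite[Theorem 6.2]{SSV}, it holds if $m(x,\cdot)$ is holomorphic off $(-\infty,0]$, is positive and bounded on $(0,\infty)$, and has $\Im m\ge0$ in the upper half plane. The instantaneous modulus and the \emph{attenuation} are
\[
m_\infty(x)=\nu_x([0,\infty)),\qquad A(x,y)=y\Im m(x,\I y)=\int\frac{\theta y^2}{\theta^2+y^2}\dif\nu_x(\theta).
\]
We call the medium \emph{classical at} $x$ if $1/m(x,s)=1/m_\infty(x)+b/(s+\theta)$ for some $b,\theta\ge0$. These are the Hooke, Maxwell and classical Zener laws.

\begin{lemma}\label{lem:m}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Re s\ge1$, then $\Re m(x,s)\ge m(x,1)$ and $\Re(\bar s\,m(x,s))\ge m(x,1)$.
\item $m(\cdot,s)\to m_\infty$ in $C^\infty(\R^n)$ as $s\to\infty$ in $\Sigma$.
\item For $\eta$ in a compact subset of $\R\setminus\{0\}$ and real $a$ with $|a|\le|\eta|/h$,
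\[
(\sgn\eta)\Im m(x,a+\I\eta/h)\simeq hA(x,1/h).
\]
\item Let $j_x$ be the restriction of $\ML^{-1}(1/m(x,\cdot))$ to $t>0$. Then $j_x>0$ unless $m(x,\cdot)$ is constant. If the medium is not classical at $x$, then $j_x$ and $j_x'$ are linearly independent on every interval.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Re s\ge1$ we have
\[
\Re\frac{s}{s+\theta}\ge\frac{|s|^2+\theta}{(|s|+\theta)^2}\ge\frac1{1+\theta},\qquad
\Re\frac{|s|^2}{s+\theta}\ge\frac{|s|^2(1+\theta)}{(|s|+\theta)^2}\ge\frac1{1+\theta},
\]
which gives (i). In (ii), pointwise convergence follows by dominated convergence, and (M2) with the Arzel\`a--Ascoli theorem gives the rest. For (iii), let $s=a+\I y$ with $|a|\le|y|$. Then $\Im\frac{s}{s+\theta}=\theta y/((a+\theta)^2+y^2)$, and the denominator is $\simeq\theta^2+y^2$.

By \cite[Theorem 7.3]{SSV}, $1/m(x,s)=1/m_\infty(x)+\int(s+\theta)^{-1}\dif\nu^*(\theta)$ with a positive measure $\nu^*$ on $[0,\infty)$. Thus $j_x(t)=\int\e^{-\theta t}\dif\nu^*(\theta)$. This function is analytic, so a linear relation between $j_x$ and $j_x'$ on an interval forces $j_x(t)=b\e^{-\theta t}$. This proves (iv).
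\end{proof}

\begin{example}\label{ex:Zener}
In \eqref{eq:Zener}, suppose that $\varrho,E,\tau_0,\tau_1$ belong to $G^\sigma$ and are bounded with all their derivatives, and that $\varrho,E,\tau_0,\tau_1-\tau_0$ have a positive lower bound. We may also let $\alpha$ be a $G^\sigma$-function with bounded derivatives and values in a compact subset of $(0,1)$.

Condition (M1) holds because $m$ is a composition of two self-maps of the upper half plane. For $(E,\tau_0,\tau_1,\alpha)$ in a small complex neighborhood of its range we have $|1+\tau_0s^\alpha|\gtrsim1+|s^\alpha|$ on $\Sigma$. (For large $|s|$ this is clear, and for bounded $|s|$ it follows by compactness.) So $m$ is a holomorphic function of these parameters, bounded uniformly in $s\in\Sigma$, and (M2) and (M3) follow. The medium is nowhere classical, and
\begin{equation}\label{eq:AZener}
A(x,y)=\frac{E(\tau_1-\tau_0)\sin(\alpha\pi/2)\,y^{1+\alpha}}{|1+\tau_0(\I y)^\alpha|^2}\simeq y^{1-\alpha},\qquad y\ge1 .
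\end{equation}
\end{example}

Put $P(s)=\varrho s^2-\Div(m(\cdot,s)\nabla)$. For $\e^{-t}u\in\MS'(\R^{n+1})$ we define $Pu$ by $\widetilde{Pu}=P(1+\I y)\tilde u$. The generalized Cauchy problem for \eqref{eq:wave} is
\begin{equation}\label{eq:Cauchy}
Pu=\varrho(x)\bigl(u_0(x)\delta'(t)+v_0(x)\delta(t)\bigr),\qquad\supp u\subseteq\{t\ge0\}.
\end{equation}

\begin{proposition}\label{prop:exist}
For $u_0,v_0\in H^{-\infty}$, problem \eqref{eq:Cauchy} has a unique solution whose Laplace transform is holomorphic and polynomially bounded on $\Re s\ge1$ with values in some $H^{-k}$.
\end{proposition}

\begin{proof}
Let $\Re s\ge1$. By Lemma \ref{lem:m}(i), $\Re\bigl(\bar s\,(P(s)v,v)_{L^2}\bigr)\gtrsim\|v\|_{H^1}^2$. So $P(s)\colon H^1\to H^{-1}$ is invertible, with inverse of norm $O(|s|)$. Iterating the identity
\[
\Delta v=m^{-1}(\varrho s^2v-\nabla m\cdot\nabla v-P(s)v)
\]
gives polynomial bounds for $P(s)^{-1}\colon H^k\to H^{k+2}$, $k\ge0$. As $P(s)$ equals its transpose, the same holds for $H^{-k-2}\to H^{-k}$. The solution is the inverse Laplace transform of $P(s)^{-1}\varrho(su_0+v_0)$.
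\end{proof}

The \emph{fundamental solution} $S$ with source $x_0$ is the solution with $u_0=0$ and $\varrho v_0=\delta(x-x_0)$. The geometry is that of the symbol
\[
p(x,\xi,\eta)=m_\infty(x)|\xi|^2-\varrho(x)\eta^2 .
\]
For $\xi\neq0$, the \emph{rays} $\gamma^\pm_{x,\xi}(t)$ are the null bicharacteristics of $p$, parametrized by $t\in\R$, with
\[
\gamma^\pm_{x,\xi}(0)=\bigl(x,0;\xi,\pm\sqrt{m_\infty(x)/\varrho(x)}\,|\xi|\bigr).
\]
Along a ray $\eta$ is constant. Every zero of $p$ with $\eta\ne0$ lies on exactly one ray.

\section{Micro-local analysis}\label{sec:MLA}

Let $u$ be the solution from Proposition \ref{prop:exist}, and put $\MW=\WF_\sigma(u_0)\cup\WF_\sigma(v_0)$.

\begin{theorem}\label{th:Zener}
Let $1\le\sigma\le\infty$, and consider the fractional Zener model of Example \ref{ex:Zener} with constant $\alpha$. Then
\[
\WF_\sigma(u)\cap\{t>0\}=\{(x,t;\xi,0):t>0,\ (x,\xi)\in\MW\}\cup\Lambda(u),
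\]
where $\Lambda(u)$ has the following description.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma\ge1/(1-\alpha)$, then $\Lambda(u)=\emptyset$.
\item If $\sigma<1/(1-\alpha)$, then $\Lambda(u)$ is a union of half-rays $\gamma^\pm_{x,\xi}((0,\infty))$ with $(x,\xi)\in\MW$. For every $(x,\xi)\in\MW$ it contains at least one of the two half-rays. It contains both if $(x,\xi)$ lies in only one of $\WF_\sigma(u_0)$ and $\WF_\sigma(v_0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:S}
Let $1\le\sigma\le\infty$ and assume \textup{(M1)--(M3)}. Suppose that $A(x,y)\simeq A_0(y)>0$ for $y\ge1$, locally uniformly in $x$. Then
\[
\WF_\sigma(S)=\{(x_0,0;\xi,\eta):(\xi,\eta)\ne0\}\cup\{(x_0,t;\xi,0):t>0,\ \xi\ne0\}\cup\Lambda .
\]
Here $\Lambda=\emptyset$ if
\begin{equation}\label{eq:criterion}
\liminf_{y\to\infty}\frac{A_0(y)}{y^{1/\sigma}}>0\quad(\sigma<\infty),\qquad\text{respectively}\quad\lim_{y\to\infty}\frac{A_0(y)}{\log y}=\infty\quad(\sigma=\infty),
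\end{equation}
and $\Lambda=\{\gamma^\pm_{x_0,\xi}(t):\xi\ne0,\ t>0\}$ otherwise.
\end{theorem}

For $n=1$, $\varrho=E=\tau_1=1$ and constant $\tau_0$, Theorem \ref{th:S} gives the wave front sets found in \cite{BO22}. For a homogeneous medium that is not purely elastic, the hypothesis on $A$ is automatic.

Both theorems follow from a local result. We call the medium \emph{opaque} at a point if \eqref{eq:criterion} holds for the function $\inf_{x\in V}A(x,y)$, with some neighborhood $V$ of the point. We call it \emph{$\MH$-transparent} at a point if, for some neighborhood $V$ and $h\to0$ in $\MH$,
\[
\sup_{x\in V}A(x,1/h)=o(h^{-1/\sigma})\quad(\sigma<\infty),\qquad\text{respectively}\quad O(\log(1/h))\quad(\sigma=\infty).
\]
Both conditions are open. With our choice of weights, the first gives $A(x,1/h)\gtrsim\omega(1/h)$, and the second gives $A(x,1/h)=o(\omega(1/h))$. We apply these terms to a point of a ray through its $x$-coordinate.

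\begin{theorem}\label{th:local}
Assume \textup{(M1)--(M3)}, and let $t>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(x,t;\xi,0)\in\WF_\sigma(u)$, then $(x,\xi)\in\MW$. The converse holds if the medium is not classical at $x$. It also holds if $u_0=0$ and $m(x,\cdot)$ is not constant.
\item Every point of $\WF_\sigma(u)$ at time $t$ with $\eta\ne0$ has the form $\gamma^\pm_{x,\xi}(t)$, where $(x,\xi)\in\MW$ and the medium is opaque at no point of $\gamma^\pm_{x,\xi}([0,t])$.
\item Let $\xi\ne0$ and $(x,\xi)\in\WF^\MH_\sigma(u_0)\cup\WF^\MH_\sigma(v_0)$. If the medium is $\MH$-transparent along both segments $\gamma^\pm_{x,\xi}([0,t])$, then at least one of the points $\gamma^\pm_{x,\xi}(t)$ is in $\WF_\sigma(u)$. If $(x,\xi)$ lies in only one of $\WF^\MH_\sigma(u_0)$ and $\WF^\MH_\sigma(v_0)$, then $\gamma^\pm_{x,\xi}(t)\in\WF_\sigma(u)$ for each sign for which the medium is $\MH$-transparent along the segment.
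\end{enumerate}
\end{theorem}

\subsection{Weighted estimates}
Let $K\subset\R^{2d}$ be compact, let $\Omega\supset K$ be open and bounded, and let $\phi$ be real and smooth near $\overline\Omega$. We write $\langle\cdot,\cdot\rangle_K$ and $\|\cdot\|_K$ for the inner product and norm of $L^2(K,\e^{2\lambda\phi}\dif X)$, and likewise for other sets. The inner product is linear in the first entry.

Consider a family of operators $Q=\sum_{|\beta|\le2}a_\beta(z)(hD)^\beta$, with symbols $q=\sum a_\beta(z)\zeta^\beta$, depending on $h$ and possibly on other parameters. We call it \emph{admissible} if the coefficients are bounded in $G^\sigma$ on the projection of $\Omega$, and each of their derivatives is $O(h^{-N}(1+|z|)^N)$ on $\R^d$ for some $N$. Put
\[
q_\phi=\Im q+\lambda h\bigl(H_{\Re q}\phi-\nabla\Im q\cdot\nabla\phi\bigr),\qquad \MR(w)=1+\|Tw\|_{\Omega\setminus K}.
\]

\begin{lemma}\label{lem:key}
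Let $Q$ be admissible, $w$ tempered and $\kappa>0$. For small $\eps$ and then small $h$, uniformly in all parameters,
\begin{align}
\|TQw-qTw\|_K&\le\kappa\|Tw\|_K+C\MR(w),\label{eq:key1}\\
\bigl|\Im\langle TQw,Tw\rangle_K-\langle q_\phi Tw,Tw\rangle_K\bigr|&\le\kappa\lambda h\|Tw\|_K^2+Ch^{-1}\MR(w)^2.\label{eq:key2}
\end{align}
If $\sigma=\infty$, this holds for all weights below one that depends only on $K$, $\Omega$ and the family $Q$.
\end{lemma}

The proof is in Appendix \ref{app}. Taking $\phi=1$ in \eqref{eq:key1} shows that admissible operators are \emph{microlocal}: if $Tw$ is negligible on $\Omega$, then $TQw$ is uniformly negligible on compact subsets of $\Omega$. In particular, multiplication by $\varrho$ does not change $\WF_\sigma^\MH$.

We often use the following two observations. If $Tw$ is negligible on a set, its weighted norm there is $O(1)$ for small $\eps$. If $\|Tw\|_K=O(h^{-N})$, then $Tw$ is negligible near every interior point of $K$ where $\phi>0$. By the \emph{bump} of radius $r$ at $X_0$ we mean the choice
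\[
K=\{|X-X_0|\le r\},\qquad\Omega=\{|X-X_0|<2r\},\qquad\phi=r^2-|X-X_0|^2 .
\]
For it, $\MR(w)=O(h^{-N})$ for every tempered $w$.

\subsection{Propagation and absorption}
In this subsection $u$ is any distribution with $\e^{-t}u\in\MS'(\R^{n+1})$. In space-time we abbreviate $\WF^\MH_\sigma(\e^{-t}u)$ to $\WF^\MH(u)$. Put $U(x,\eta)=\tilde u(x,1+\I\eta/h)$. A Gaussian integration gives
\begin{equation}\label{eq:Fourier}
\begin{split}
T(\e^{-t}u)(x,t;\xi,\eta)&=\sqrt{\frac h{2\pi}}\int\e^{\I ty-(hy-\eta)^2/2h}\,T\tilde u(\cdot,1+\I y)(x,\xi)\dif y\\
&=\frac{\e^{\I t\eta/h}}{\sqrt{2\pi h}}\,TU(x,\eta;\xi,-t).
\end{split}
\end{equation}
We identify $(x,\eta;\xi,-t)$ with $(x,t;\xi,\eta)$. This identification preserves Hamilton fields.

\begin{proposition}\label{prop:prop}
Let $Pu=g$. The following holds in the region $\eta\ne0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\WF^\MH(g)\subseteq\WF^\MH(u)$. At each point of $\WF^\MH(u)\setminus\WF^\MH(g)$ we have $p=0$, and the medium is not opaque.
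\item Let $\gamma([t_1,t_2])$, $t_1<t_2$, be a segment of a ray that does not meet $\WF^\MH(g)$. If $\gamma(t_1)\notin\WF^\MH(u)$, then $\gamma(t_2)\notin\WF^\MH(u)$.
\item If the medium is $\MH$-transparent along this segment, the converse of \textup{(ii)} holds too.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\eta>0$. For $\eta<0$ the signs of $\Im m$ and $\partial_\eta p$ are both reversed, and the proof is the same. The operator $Q=h^2P(1+\I\eta/h)$ is a differential operator in the variables $(x,\eta)$, and $QU=h^2\tilde g(x,1+\I\eta/h)$. By (M2), (M3) and Cauchy's estimates in $s$, it is admissible over compact subsets of $\{\eta>0\}$. Its symbol is
\[
q=m(x,1+\I\eta/h)|\xi|^2-\varrho\eta^2+O(h).
\]
By Lemma \ref{lem:m}(ii) and Cauchy's estimates, $q\to p$ locally in $C^1$. Since $h=o(\lambda h)$,
\begin{equation}\label{eq:qphi}
q_\phi=\Im m(x,1+\I\eta/h)|\xi|^2+\lambda h\bigl(H_p\phi+o(1)\bigr).
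\end{equation}
The inclusion in (i) is microlocality.

For the other claims we choose $K,\Omega,\phi$ so that $K$ misses $\WF^\MH(g)$ and $\MR(U)=O(h^{-N})$. Then $\|TQU\|_K=O(1)$. Lemma \ref{lem:key} gives $\|TU\|_K=O(h^{-N})$ as soon as, for some $\kappa>0$, one of the inequalities
\begin{equation}\label{eq:three}
|q|\ge2\kappa,\qquad q_\phi\ge2\kappa\lambda h,\qquad q_\phi\le-2\kappa\lambda h
\end{equation}
holds on all of $K$.

For (i), take a small bump. If $p\ne0$ at its center, the first inequality holds. If $p=0$, then $\xi\ne0$. If moreover the medium is opaque, then by Lemma \ref{lem:m}(iii) the first term in \eqref{eq:qphi} is $\gtrsim h\omega(1/h)=\lambda h/\eps$. So the second inequality holds with $\kappa=1$ for small $\eps$.

For (ii), let $V=H_p/\partial_\eta p$, so that $Vt=1$. Near the segment define
\[
\psi(X)=\bigl|\exp((t_1-t)V)X-\gamma(t_1)\bigr|^2,
\]
where $t$ is the time coordinate of $X$. Then $V\psi=0$. Put
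\[
\phi=r^2(t_2+r-t)-\psi,\qquad K=\{t\ge t_1,\ \phi\ge0\}.
\]
This is a compact tube, which shrinks to the segment as $r\to0$. For small $r$ it has a neighborhood $\Omega$ such that $\overline\Omega$ misses $\WF^\MH(g)$ and $\overline\Omega\cap\{t\le t_1\}$ misses $\WF^\MH(u)$. On $\Omega\setminus K$ either $\phi<0$ or $t<t_1$, so $\MR(U)=O(h^{-N})$. We have $H_p\phi=2\varrho\eta r^2>0$ and $\Im m\ge0$, so the second inequality in \eqref{eq:three} holds. Since $\phi(\gamma(t_2))>0$, the claim follows.

For (iii), define $\psi$ with $t_2$ in place of $t_1$, and take $\phi=r^2(t-t_1+r)-\psi$ and $K=\{t\le t_2,\ \phi\ge0\}$. Now $H_p\phi=-2\varrho\eta r^2$. For small $r$, transparency gives $\Im m=o(\lambda h)$ on $K$. So the third inequality holds, and we conclude in the same way.
\end{proof}

\subsection{Emission of singularities}
We return to the solution $u$ of \eqref{eq:Cauchy}. Fix $X_0=(x_0,\xi_0)$ with $\xi_0\ne0$. Call a sign $\pm$ \emph{silent} if $\gamma^\pm_{x_0,\xi_0}(0)$ has a neighborhood $\mathcal N$ such that $\mathcal N\cap\{t>0\}$ misses $\WF^\MH(u)$. No uniformity as $t\to0^+$ is required.

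\begin{proposition}\label{prop:emit}
Let the medium be $\MH$-transparent at $x_0$. Suppose that both signs are silent, or that one sign is silent and $X_0\notin\WF^\MH_\sigma(u_0)\cap\WF^\MH_\sigma(v_0)$. Then $X_0\notin\WF^\MH_\sigma(u_0)\cup\WF^\MH_\sigma(v_0)$.
\end{proposition}

\begin{proof}
Let $\eta_0$ be the $\eta$-coordinate of the ray with a silent sign. We treat $\eta_0>0$; the other case differs only by the sign in \eqref{eq:vertical} and in its consequences. Fix $\delta<\min(1,\eta_0/10)$ so small that $\mathcal N$ contains all points with $|(x,\xi)-X_0|,|t|,|\eta-\eta_0|\le3\delta$, and that the transparency bound holds for $|x-x_0|\le3\delta$.

We use the bump of radius $r\le\delta$ at $X_0$ in $\R^{2n}$, drop the subscript $K$, and put $t_1=r^2/4$. Constants $C_0,c_0$ are independent of $r,\eps,h$. The symbol $\ME$ stands for any quantity $Ch^{-N}\e^{2\lambda t_1}$. Put
\[
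F_0=hT(\varrho u_0),\qquad F_1=h^2T(\varrho v_0),\qquad M=\|F_0\|+\|F_1\|.
\]
Our aim is to prove, for small $r$,
\begin{equation}\label{eq:goal}
\|\I\eta_0F_0+F_1\|\le C_0r^{1/2}M+\ME .
\end{equation}
Throughout, $s=a+\I\eta/h$ lies in the rectangle
\[
\Gamma=\{|a|\le\lambda,\ |\eta-\eta_0|\le\delta\}\subset\Sigma,
\]
and $Q(s)=h^2P(s)$. These operators on $\R^n$ are admissible, uniformly for $|hs-\I\eta_0|\le2\delta$.

\emph{Step 1: a truncated Laplace transform.} Let $\Theta(w)=\exp(wt_1+hw^2/2)$ and
\[
Z(s)=\frac1{2\pi\I}\int_{\Re s'=a'}\tilde u(s')\frac{\Theta(s'-s)}{s'-s}\dif s',\qquad a'\ge1,\quad a'>\Re s.
\]
This is independent of $a'$ and entire in $s$. (It is the Laplace transform of $u$ after a Gaussian cut-off at time $t_1$.) Take $\eps$ and $h$ so small that $h(\lambda+1)\le t_1/2$. The choice $a'=\max(1,a+1)$ shows that $\e^{-2\lambda t_1}Z(s)$, $s\in\Gamma$, is tempered. We claim that $F(s)=TZ(s)$ satisfies an approximate equation, in the sense that
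\begin{equation}\label{eq:trunc}
\|TQ(s)Z(s)-hsF_0-F_1\|\le1,\qquad s\in\Gamma .
\end{equation}

Write $f(s)=h^2\varrho(su_0+v_0)=Q(s)\tilde u(s)$ for $\Re s\ge1$, and extend $f$ linearly in $s$. Then
\[
Q(s)Z(s)=\frac1{2\pi\I}\int f(s')\frac{\Theta(s'-s)}{s'-s}\dif s'+\frac1{2\pi\I}\int\frac{Q(s)-Q(s')}{s'-s}\,\tilde u(s')\Theta(s'-s)\dif s'.
\]
In the first integral move the contour to $\Re(s'-s)=-t_1/h$. The residue is $f(s)$, and the remaining integral is $O(h^{-N}\e^{-t_1^2/2h})$ in $\MS'$.

The second integrand has no pole, so we may take $s'=1+\I\eta'/h$. Let $B_s$ be the difference quotient in it, regarded as a differential operator in $(x,\eta')$. By Cauchy's estimates it is admissible over $|\eta'-\eta_0|<3\delta$, uniformly for $|hs-\I\eta_0|\le2\delta$. We have
\[
\Theta(s'-s)=\Theta(1-a)\exp\Bigl(\frac{\I(\eta'-\eta)t_a}{h}-\frac{(\eta'-\eta)^2}{2h}\Bigr),\qquad t_a=t_1+h(1-a).
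\]
Hence the FBI transform in $x$ of the second term equals
\[
(2\pi h)^{-1}\,\Theta(1-a)\;T(B_sU)(x,\eta;\xi,-t_a).
\]
Here $t_a\in[t_1/2,2t_1]$ and $\Theta(1-a)\le\e^{2\lambda t_1}$. Since the sign is silent, $TU$ is negligible near the compact set given by $(x,\xi)\in K$, $|\eta-\eta_0|\le\delta$, $t\in[t_1/2,2t_1]$. By microlocality so is $T(B_sU)$, uniformly in $s$. This proves \eqref{eq:trunc} for small $\eps$.

\emph{Step 2: estimates on the rectangle.} The symbol of $Q(s)$ is
\[
q=m(x,s)|\xi|^2+\varrho\,(ha+\I\eta)^2+O(h).
\]
For small $\eps$ and $h$ it differs from $\varrho(x_0)(\eta_0^2-\eta^2)$ by at most $C_0r$ on $K$. Apply Lemma \ref{lem:key} to $\e^{-2\lambda t_1}Z(s)$ with $\kappa=r$. From \eqref{eq:key1} and \eqref{eq:trunc},
\begin{equation}\label{eq:symb}
\|hsF_0+F_1-\varrho(x_0)(\eta_0^2-\eta^2)F(s)\|\le C_0r\|F(s)\|+\ME .
\end{equation}
On the horizontal sides $|\eta-\eta_0|=\delta$ this gives $\|F(s)\|\le C_0M+\ME$, if $r$ is small.

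On the vertical sides $a=\pm\lambda$, transparency and Lemma \ref{lem:m}(iii) give $\Im q=\pm2\varrho\eta\lambda h+o(\lambda h)$. Also $|q_\phi-\Im q|\le C_0r\lambda h$, because $|\nabla\phi|\le2r$ on $K$. So for small $r$, \eqref{eq:key2} yields
\begin{equation}\label{eq:vertical}
\pm\Im\langle TQ(s)Z(s),F(s)\rangle\ge2c_0\lambda h\|F(s)\|^2-\ME^2 .
\end{equation}

\emph{Step 3: Cauchy's theorem.} The function
\[
J(s)=\langle F(s),-h\bar sF_0+F_1\rangle
\]
is entire. On the horizontal sides, of total length $4\lambda$, we have $|J|\le C_0M^2+\ME^2$. On the vertical sides $-h\bar s=hs-2ha$. By \eqref{eq:trunc}, the second entry of $J$ therefore differs from $TQ(s)Z(s)$ by at most $2\lambda hM+1$ in norm. With \eqref{eq:vertical} and the inequality between the arithmetic and geometric means, we get
\[
\mp\Im J(\pm\lambda+\I\eta/h)\ge c_0\lambda h\|F(\pm\lambda+\I\eta/h)\|^2-C_0\lambda hM^2-\ME^2 .
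\]
In $\Re\int_{\partial\Gamma}J\dif s=0$, the side $a=\pm\lambda$ contributes $\mp h^{-1}\int\Im J\dif\eta$. So the main terms from the two sides have the same sign, and after division by $\lambda$,
\[
\int_{\eta_0-\delta}^{\eta_0+\delta}\|F(\lambda+\I\eta/h)\|^2\dif\eta\le C_0M^2+\ME^2 .
\]
Hence there is an $\eta$ with $|\eta-\eta_0|\le r$ and $\|F(\lambda+\I\eta/h)\|\le C_0r^{-1/2}M+\ME$. At this point $|hs-\I\eta_0|\le2r$, and \eqref{eq:symb} gives \eqref{eq:goal}.

\emph{Step 4: conclusion.} If both signs are silent, then \eqref{eq:goal} holds for $\eta_0$ and for $-\eta_0$. Under the other hypothesis, one of $\|F_0\|$ and $\|F_1\|$ is $O(1)$ for small $r$ and $\eps$. In both cases $M\le C_0r^{1/2}M+\ME$. So for small $r$ we have $M\le\ME=Ch^{-N}\e^{\lambda r^2/2}$. On $|X-X_0|\le r/2$ we have $\phi\ge3r^2/4$. The unweighted $L^2$-norms of $F_0$ and $F_1$ on this ball are thus $O(h^{-N}\e^{-\lambda r^2/4})$, which is negligible.
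\end{proof}

\subsection{Stationary singularities}
Here $\MH=(0,1]$, and again $X_0=(x_0,\xi_0)$ with $\xi_0\ne0$.

\begin{proposition}\label{prop:stat}
If $X_0\notin\MW$, then $(x_0,t;\xi_0,0)\notin\WF_\sigma(u)$ for every $t\in\R$. Conversely, let $(x_0,t_0;\xi_0,0)\notin\WF_\sigma(u)$ for some $t_0>0$. Suppose that the medium is not classical at $x_0$, or that $u_0=0$ and $m(x_0,\cdot)$ is not constant. Then $X_0\notin\MW$.
\end{proposition}

\begin{proof}
Use the bump of radius $r$ at $X_0$, with $C_0$ again independent of $r,\eps,h$. For $s=1+\I y$ put
\[
F(s)=h^{-2}T\tilde u(s),\qquad F_0=T(\varrho u_0),\qquad F_1=T(\varrho v_0),\qquad M=\|F_0\|+\|F_1\|.
\]
For $|hy|\le2\delta$, the operators $h^2P(s)$ are admissible and the $\tilde u(s)$ are tempered. By \eqref{eq:key1} with $\kappa=r$,
\[
\|sF_0+F_1-m(x_0,s)|\xi_0|^2F(s)\|\le C_0(r+h^2|s|^2)\|F(s)\|+Ch^{-N}.
\]
By Lemma \ref{lem:m}(i), $|m(x_0,s)|\ge m(x_0,1)$. So for a small fixed $\delta$ and all small $r$ we get $\|F(s)\|\le C_0|s|M+Ch^{-N}$, and then
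\begin{equation}\label{eq:stat}
\Bigl\|F(s)-\frac{sF_0+F_1}{m(x_0,s)|\xi_0|^2}\Bigr\|\le C_0(r+h^2|s|^2)|s|M+Ch^{-N},\qquad|hy|\le2\delta .
\end{equation}
For $|\eta|\le\delta$, the range $|hy|\ge2\delta$ contributes $O(\e^{-c/h})$ to the integral in \eqref{eq:Fourier}.

If $X_0\notin\MW$, then $M=O(1)$ for small $r$ and $\eps$. So $\|T(\e^{-t}u)(\cdot,t;\cdot,\eta)\|=O(h^{-N})$, uniformly for $t\in\R$ and $|\eta|\le\delta$. This proves the first claim.

For the converse, choose an interval $I\subset(0,\infty)$ around $t_0$ such that $T(\e^{-t}u)(x,t;\xi,0)$ is negligible for $t\in I$ and $(x,\xi)$ near $X_0$. Let $\vartheta\in C_c^\infty(I)$ and $\check\vartheta(y)=\int\vartheta(t)\e^{\I ty}\dif t$. Integrating \eqref{eq:Fourier} against $\vartheta$ at $\eta=0$ gives
\[
\Bigl\|\int_{|hy|\le2\delta}\check\vartheta(y)\e^{-hy^2/2}F(1+\I y)\dif y\Bigr\|=O(h^{-N}).
\]
Since $\check\vartheta$ decreases rapidly, for $k=0,1$ and $h\to0$ we have
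\[
\frac1{2\pi}\int_{|hy|\le2\delta}\check\vartheta(y)\e^{-hy^2/2}\frac{s^k}{m(x_0,s)}\dif y\longrightarrow b_k=\int\vartheta(t)\e^{-t}j_{x_0}^{(k)}(t)\dif t .
\]
Inserting \eqref{eq:stat}, we obtain for small $h$
\[
\|b_1F_0+b_0F_1\|\le C_\vartheta\,rM+Ch^{-N},
\]
with $C_\vartheta$ independent of $r$. In the non-classical case, Lemma \ref{lem:m}(iv) provides two functions $\vartheta$, independent of $r$, with $(b_1,b_0)=(1,0)$ and $(0,1)$. In the other case $F_0=0$, and it provides one with $b_0=1$. Either way $M\le C_0rM+Ch^{-N}$. So $M=O(h^{-N})$ for small $r$, and $X_0\notin\MW$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th:local}]
Part (a) is Proposition \ref{prop:stat}.

Let $g$ be the right-hand side of \eqref{eq:Cauchy}. At a point of $\WF_\sigma(g)$ we have $t=0$, and either $\xi=0$ or $(x,\xi)\in\MW$, as one sees from \eqref{eq:Fourier}. By Proposition \ref{prop:prop}(i), a point as in (b) lies on a ray $\gamma^\pm_{x,\xi}$. If $(x,\xi)\notin\MW$, this ray misses $\WF_\sigma(g)$. As $u=0$ for $t<0$, Proposition \ref{prop:prop}(ii) then shows that the whole ray is regular. If the medium is opaque at a time $t'\in[0,t]$, we may take $t'>0$ by openness. The ray is then regular at $t'$ by part (i) of that proposition, and at $t$ by part (ii). This proves (b).

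For (c), let $\gamma=\gamma^\pm_{x,\xi}$, and suppose that the medium is $\MH$-transparent along $\gamma([0,t])$ and that $\gamma(t)\notin\WF_\sigma(u)$. We show that this sign is silent. Consider a point near $\gamma(0)$ with positive time coordinate. If $p\ne0$ there, it is not in $\WF^\MH(u)$, by Proposition \ref{prop:prop}(i). Otherwise it lies on a ray that stays close to $\gamma$ up to time $t$. This ray is regular at time $t$, and the medium is $\MH$-transparent along it. By Proposition \ref{prop:prop}(iii), the point is again not in $\WF^\MH(u)$. Now (c) follows from Proposition \ref{prop:emit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Zener}]
The medium is nowhere classical, so Theorem \ref{th:local}(a) gives the part with $\eta=0$. By \eqref{eq:AZener}, the medium is everywhere opaque if $\sigma\ge1/(1-\alpha)$, and everywhere $(0,1]$-transparent otherwise. In the latter case, Proposition \ref{prop:prop} shows that a half-ray is either contained in $\WF_\sigma(u)$ or disjoint from it. Parts (b) and (c) of Theorem \ref{th:local} give the remaining claims.
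\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}]
We have $u_0=0$ and $|T(\varrho v_0)(x,\xi)|=\e^{-|x-x_0|^2/2h}$. So $\WF_\sigma^\MH(v_0)=\{x_0\}\times\R^n$ for every $\MH$. Since $A(x_0,y)>0$, the modulus $m(x_0,\cdot)$ is not constant. If \eqref{eq:criterion} holds, the medium is everywhere opaque. If it fails, it fails along a sequence $y_k\to\infty$ for which the medium is everywhere $\{1/y_k\}$-transparent. So Theorem \ref{th:local} gives the formula for $t>0$.

For $t<0$ we have $S=0$. Points with $t=0$ and $x\ne x_0$ are regular, by Proposition \ref{prop:stat} if $\eta=0$ and by Proposition \ref{prop:prop}(i), (ii) if $\eta\ne0$. Over $(x_0,0)$, all directions with $\eta\ne0$ are singular by Proposition \ref{prop:prop}(i). The others are singular because $\WF_\sigma(S)$ is closed.
\end{proof}

\begin{remark}
(i) For $\sigma=1$ every medium is $(0,1]$-transparent, since $\Im m(x,\I y)\to0$ locally uniformly. Thus memory never absorbs analytic singularities in an analytic medium.

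(ii) Some restriction in the converse of Theorem \ref{th:local}(a) is necessary. For the Maxwell law $m=s/(s+1)$ with $\varrho=1$ and $v_0=0$, we have $(s^2+s-\Delta)\tilde u=(s+1)u_0$. So $u$ solves the telegraph equation for $t>0$, and has no singularities there with $\eta=0$, whatever $u_0$ is.
\end{remark}

\section{Variable-order and distributed-order models}\label{sec:models}

\subsection{Variable order}
When $\alpha$ depends on $x$, the Gevrey index at a point of the light cone is determined by the smallest value of $\alpha$ that the ray has met.

\begin{corollary}
In Example \ref{ex:Zener}, let $\alpha$ be variable. Let $\gamma=\gamma^\pm_{x_0,\xi}$ and $t>0$, and let $\alpha_*$ be the minimum of $\alpha$ along $\gamma([0,t])$. Then $\gamma(t)\in\WF_\sigma(S)$ if $\sigma<1/(1-\alpha_*)$, and $\gamma(t)\notin\WF_\sigma(S)$ if $\sigma>1/(1-\alpha_*)$.
\end{corollary}

\begin{proof}
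By \eqref{eq:AZener}, in the first case the medium is $(0,1]$-transparent along the segment. In the second case it is opaque where the minimum is attained. Apply Theorem \ref{th:local}.
\end{proof}

We do not decide the case $\sigma=1/(1-\alpha_*)$ when $\alpha$ is not constant.

\subsection{Distributed order}
The models of \cite{BO23} are homogeneous, with $m=\Phi_1/\Phi_0$ and $\Phi_k(s)=\int s^\alpha\dif\mu_k(\alpha)$. Here $\mu_0,\mu_1$ are non-zero finite positive measures on $[0,1]$. The thermodynamical restriction of \cite{BO23} requires that the restriction $\varpi$ of $\mu_1\times\mu_0-\mu_0\times\mu_1$ to $\{\alpha>\beta\}$ be non-negative. We assume that $m$ is bounded on $(0,\infty)$, which means finite speed, and that $\varpi\ne0$, which excludes Hooke's law. Let $\alpha_0=\max\supp\mu_0$, and put
\[
\chi=1-2\alpha_0+\sup\{\alpha+\beta:(\alpha,\beta)\in\supp\varpi\}.
\]

\begin{corollary}
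For these models, in every dimension, $\WF_\sigma(S)$ is given by Theorem \ref{th:S} with
\begin{equation}\label{eq:Adist}
A_0(y)=\frac{y}{\Phi_0(y)^2}\iint(\alpha-\beta)\,y^{\alpha+\beta}\dif\varpi(\alpha,\beta)=y^{\chi+o(1)}.
\end{equation}
In particular, the light cone is $G^\sigma$-singular if $1/\sigma>\chi$ and $G^\sigma$-regular if $1/\sigma<\chi$.
\end{corollary}

\begin{proof}
We use the computations of \cite[Sections 2--4]{BO23}. For $s=y\e^{\I\varphi}$ with $|\varphi|<\pi$, we have $\cos(\varphi/2)\Phi_0(y)\le|\Phi_0(s)|\le\Phi_0(y)$ and
\[
\Im m(s)=|\Phi_0(s)|^{-2}\iint y^{\alpha+\beta}\sin((\alpha-\beta)\varphi)\dif\varpi(\alpha,\beta).
\]
This gives (M1), and hence (M2) and (M3). With $\varphi=\pi/2$ it gives $A\simeq A_0$. The last equality in \eqref{eq:Adist} holds because $\int y^v\dif\mu(v)=y^{\max\supp\mu+o(1)}$ for every non-zero finite positive measure $\mu$ with compact support.
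\end{proof}

\begin{example}
Let $k>-1$, $\mu_0=\delta_0+(1-\alpha)^k\dif\alpha$ and $\mu_1=2\mu_0-\delta_0$. Then $m=2-1/\Phi_0$ and $\varpi=(1-\alpha)^k\dif\alpha\times\delta_0$. For large $y$,
\[
A_0(y)\simeq y/\Phi_0(y)\simeq(\log y)^{k+1}.
\]
So the light cone is singular for every Gevrey class, and $S$ is $C^\infty$ across it if and only if $k>0$.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem:key}}\label{app}

Choose an open set $\Omega_0\supset K$ and $\delta_0\in(0,1]$ such that the closed $\delta_0$-neighborhood of $\Omega_0$ lies in $\Omega$. Let $L$ bound $|\nabla\phi|$ on $\Omega$. Write $F=Tw$ and $\mu=h^{1/2}+\lambda h$. For a function $b(v)$ on $\R^d$, which may depend on $X$, put
\[
T[b]w(X)=\langle w,b(\cdot-z)\Psi_X\rangle,\qquad F_i=T[v_i]w .
\]
The constants multiplying norms of $F$ below are independent of $\eps$, once $\eps$ is small.

\emph{Step 1: exponentials and monomials.} For $k\in\C^d$, completing the square gives
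\[
|T[\e^{k\cdot v}]w(z,\zeta)|=\e^{h|\Re k|^2/2}\,|F(z+h\Re k,\zeta-h\Im k)| .
\]
So for $h|k|\le\delta_0$,
\[
\|T[\e^{k\cdot v}]w\|_{\Omega_0}\le\e^{h|\Re k|^2/2+L\lambda h|k|}\|F\|_\Omega .
\]
Let $j=|\beta|\ge1$, and let $\ell\in\R^d$. Express $v^\beta$ by Cauchy's formula for $\partial_k^\beta\e^{k\cdot v}$ at $k=0$, on the torus
\[
|k_1|=\dots=|k_d|=R_j=\frac{j}{\sqrt{jh}+\lambda h}.
\]
We have $hR_j^2\le j$, $\lambda hR_j\le j$ and $\beta!\le j^j$. With $C_1=\e^{d/2+L\sqrt d}$ we obtain
\begin{equation}\label{eq:mono}
\|T[v^\beta\e^{\I\ell\cdot v}]w\|_{\Omega_0}\le\bigl(C_1(\sqrt{jh}+\lambda h)\bigr)^j\e^{L\lambda h|\ell|}\|F\|_\Omega,
\end{equation}
provided that $\sqrt{djh}\le\delta_0/2$ and $h|\ell|\le\delta_0/2$. In particular $\|F_i\|_{\Omega_0}\le C\mu\|F\|_\Omega$.

\emph{Step 2: a Taylor formula.} Let $b=b_X$, $X\in\Omega_0$, be bounded in $G^\sigma(\{|v|<\delta_0\})$, with each derivative $O(h^{-N}(1+|v|)^N)$ on $\R^d$. We claim that
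\begin{equation}\label{eq:Taylor}
\Bigl\|T[b]w-b(0)F-\sum_i\partial_ib(0)F_i\Bigr\|_{\Omega_0}\le C\mu^2\|F\|_\Omega+O(1).
\end{equation}
Terms that are $O(h^{-N}\e^{-c\omega(1/h)})$ uniformly on $\Omega_0$, and in particular terms $O(\e^{-c/h})$, go into the $O(1)$ when $\eps$ is small.

Suppose first that $\sigma>1$. Multiplying $b$ by a $G^\sigma$ cut-off function, equal to $1$ near $0$ and supported in $|v|<\delta_0$, changes $T[b]w$ by $O(\e^{-c/h})$. After this,
\[
b_X(v)=\int\e^{\I\ell\cdot v}\,\hat b_X(\ell)\dif\ell,\qquad\sup_X|\hat b_X(\ell)|\le C\e^{-c\omega(|\ell|)}.
\]
For $\sigma=\infty$ this bound is the smallness condition on $\omega$. We must estimate $T[\cdot]w$ for the amplitude
\[
\e^{\I\ell\cdot v}-1-\I\ell\cdot v=-\int_0^1(1-\theta)(\ell\cdot v)^2\e^{\I\theta\ell\cdot v}\dif\theta .
\]
If $h|\ell|\le\delta_0/2$, then $\lambda h|\ell|\le\eps\omega(|\ell|)$, since $\omega(y)/y$ is non-increasing. So \eqref{eq:mono} gives the bound $C|\ell|^2\mu^2\e^{L\eps\omega(|\ell|)}\|F\|_\Omega$. For small $\eps$ this is integrable against $\e^{-c\omega(|\ell|)}$, and Minkowski's inequality applies. If $h|\ell|\ge\delta_0/2$, we use the pointwise bound $Ch^{-N}(1+|\ell|)^N$. This range contributes
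\[
O\bigl(h^{-N}\e^{-(c/2)\omega(\delta_0/2h)}\bigr)=O\bigl(h^{-N}\e^{-c\delta_0\omega(1/h)/4}\bigr).
\]
This proves \eqref{eq:Taylor} for $\sigma>1$.

Now let $\sigma=1$. The $b_X$ are then holomorphic and uniformly bounded on a fixed polydisc $|v_i|<R$. Let $b^J$ be the sum of the terms of degree less than $J=\lfloor\delta_1/h\rfloor$ in the Taylor series, where $\delta_1$ is a small constant. On $|v|\le R/4$, each derivative of $b-b^J$ is $O(\e^{-c/h})$. For real $v$ with $|v|\ge R/4$, each derivative of $b^J$ is
\[
O\bigl(h^{-N}(4|v|/R)^J\bigr)=O\bigl(h^{-N}\e^{|v|^2/4h}\bigr),
\]
if $\delta_1\le R^2/64$. Hence $(b-b^J)(\cdot-z)\Psi_X=O(\e^{-c/h})$ in $\MS$, and $T[b-b^J]w=O(\e^{-c/h})$.

There are at most $2^{dj}$ monomials of degree $j$, with coefficients $O(R^{-j})$. Put $C_2=2^dC_1/R$, and choose $\delta_1$ and $\eps$ so small that $d\delta_1\le\delta_0^2/4$ and $C_2(\sqrt{\delta_1}+\lambda h)\le1/2$. By \eqref{eq:mono}, the terms of degree at least $2$ in $b^J$ contribute at most
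\[
C\sum_{2\le j<J}\bigl(C_2(\sqrt{jh}+\lambda h)\bigr)^j\|F\|_\Omega\le C\sum_{j\ge2}j2^{-j}\mu^2\|F\|_\Omega .
\]
This completes the proof of \eqref{eq:Taylor}.

\emph{Step 3: the first estimate.} With $v=z'-z$ we have $-hD_{z'}\Psi_X=(\zeta-\I v)\Psi_X$. Applying the transpose of $Q$ to $\Psi_X$ gives $TQw=T[b]w$, where
\[
b_X(v)=q(z+v,\zeta-\I v)+hb^1_X(v).
\]
Here $b^1_X$ is a polynomial in $\zeta,v,h$ whose coefficients are derivatives of the $a_\beta$ at $z+v$. So Step 2 applies. Put $q_i=\partial_{z_i}q-\I\partial_{\zeta_i}q$. Since $h\le\mu^2$, we get
\begin{equation}\label{eq:expand}
\Bigl\|TQw-qF-\sum_iq_iF_i\Bigr\|_{\Omega_0}\le C\mu^2\|F\|_\Omega+O(1).
\end{equation}
We have $\|F\|_\Omega\le\|F\|_K+\MR$, where $\MR=\MR(w)\ge1$, and $\mu$ is as small as we wish. So \eqref{eq:key1} follows.

\emph{Step 4: the second estimate.} Differentiating $\Psi_X$ gives $h\partial_{z_i}F=\I\zeta_iF+F_i$ and $h\partial_{\zeta_i}F=-\I F_i$. Therefore
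\[
F_i\overline F=\frac h2(\partial_{z_i}+\I\partial_{\zeta_i})|F|^2 .
\]
Let $\psi\in C_c^\infty(\Omega_0)$ be equal to $1$ on $K$. Integration by parts gives
\[
\sum_i\int\psi q_iF_i\overline F\e^{2\lambda\phi}\dif X=-\lambda h\int\psi\,(\nabla q\cdot\nabla\phi-\I H_q\phi)|F|^2\e^{2\lambda\phi}\dif X+O(h\|F\|_\Omega^2).
\]
Replacing $\psi$ by the indicator function of $K$ on both sides costs $O(\MR\|F\|_\Omega)$. The imaginary part of the main term is then $\langle(q_\phi-\Im q)F,F\rangle_K$. Together with \eqref{eq:expand}, this bounds the left-hand side of \eqref{eq:key2} by
\[
C\bigl(\mu^2\|F\|_K^2+\MR\|F\|_K+\MR^2\bigr)\le C\mu^2\|F\|_K^2+Ch^{-1}\MR^2 .
\]
Finally, $\mu^2\le2\lambda h(\lambda^{-1}+\lambda h)$, so $C\mu^2\le\kappa\lambda h$ for small $\eps$ and then small $h$. \qed

\end{document}
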